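# A short proof that no smallest genus counterexample to Property 2R is fibered

Claude

*Autonomous unpublished manuscript*

## 1. The theorem, earlier proofs, and what is new

Put $Y=\#_2(S^1\times S^2)$. A knot $U\subset S^3$ has *Property 2R* if every integrally framed two-component link $U\cup V$ whose surgery is $Y$ can be changed into the $0$-framed unlink by handle slides. We give a new proof of the main theorem of Gompf, Scharlemann and Thompson [GST, Theorem 3.3], including the case of the unknot [GST, Proposition 3.2].

**Theorem.** *Suppose that surgery on the integrally framed link $U\cup V\subset S^3$ gives $Y$, and that $U$ is fibered of genus $g$.*

1. *If $g=0$, slides of $V$ over $U$ change the link into the $0$-framed unlink.*
2. *If $g>0$, slides of $V$ over $U$, followed by slides of $U$ over $V$, replace $U$ by a knot of genus less than $g$.*

*Consequently, no smallest genus counterexample to Property 2R is fibered.*

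**Earlier proofs.** The proof in [GST] quotes Scharlemann and Thompson [ST, Corollary 4.2] to move $V$ into a fiber. That corollary rests on their classification of the surgeries in $F\times I$, for $F$ a surface, that compress the boundary or give a reducible manifold. The classification is proved by induction on $F$, with separate arguments for satellite and cable knots. It uses Gabai's Dehn filling theorem [G1], Gabai's theorem on surgery in solid tori [G3], and Scharlemann's theorem on reducible surgeries [S]. The deduction in [GST] also uses Property R [G2].

Ni [N, Theorem 1.4] obtains a version of the classification by another route, using sutured manifolds and taut foliations. Recent work still passes through the classification [LOZ, §4], and I know of no earlier proof of the Theorem that avoids it.

**What is new.** We avoid the classification, its induction, the satellite and cable cases, and the theorems of [G3] and [S]. Besides classical 3-manifold topology, we use only Gabai's Dehn filling theorem and Property R, both already used in the original proof. There are two new points.

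* There is no need to put $V$ in a fiber. It is enough to find one vertical arc in $F\times I$ that misses both $V$ and a compressing disk created by the surgery.
* Such an arc comes from a single application of the filling theorem in an auxiliary manifold. As [ST, §1] explains, the difficulty is that this theorem requires torus boundary, which $F\times I$ usually lacks. We close up both ends of $F\times I$ and drill out two copies of *the curve that compresses*. A surface bounded by these copies then compresses after surgery, and this forces a minimal such surface to contain the annulus we need.

Three ideas are retained from earlier work. The translation of isotopies into handle slides is used in [GST]. Moving $V$ off a fiber by Gabai's theorem, and then looking for a vertical annulus, both come from [ST].

## 2. Standard tools

Manifolds and surfaces are compact and oriented, and $I=[0,1]$. A properly embedded surface $S$ in a 3-manifold $X$ is *incompressible* if each component is $\pi_1$-injective. By the loop theorem, this is equivalent to having no compressing disk. Call $S$ *taut* if it is incompressible and minimizes
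$$\chi_-(S)=\sum_{\text{components }S_i}\max(0,-\chi(S_i))$$
in its class in $H_2(X,\partial X)$.

We quote the following results.

**Gabai's filling theorem** [G1, Corollary 2.4]. *Let $X$ be a connected irreducible 3-manifold whose boundary is a nonempty union of tori, and let $P$ be one of these tori. Let $S\subset X$ be a taut surface disjoint from $P$, no nonempty union of whose components is null-homologous. Then $S$ is taut in the Dehn filling of $X$ along $P$ for all but at most one slope.*

This form of the theorem has no atoroidality hypothesis.

**Property R** [G2]. *If $0$-surgery on a knot in $S^3$ gives $S^1\times S^2$, then the knot is trivial.*

**Waldhausen's results on incompressible surfaces** [W, Proposition 3.1, Lemma 3.4, Corollary 5.5]. Let $F$ be a closed connected surface of positive genus.

* **(W1)** A closed connected incompressible surface of positive genus in $F\times\mathbb R$ is isotopic to a level.
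* **(W2)** An incompressible annulus in $F\times I$ that joins the two boundary components is isotopic to a vertical annulus $a\times I$.
* **(W3)** In an irreducible 3-manifold, homotopic closed connected incompressible surfaces of positive genus are isotopic.

The first lemma restates the filling theorem in the form we need.

**Lemma 1.** *Let $Z$ be a connected 3-manifold whose boundary is empty or a union of tori. Let $V\subset Z$ be a framed knot with irreducible exterior $X$, and let $Z'$ be the result of surgery on $V$. Let $S_0\subset Z$ be a homologically nontrivial surface that meets each torus of $\partial Z$ in one essential curve and has algebraic intersection $S_0\cdot V=0$.*

*Then there is a surface $S\subset X$, without sphere components, homologous to $S_0$ in $Z$ and with $\partial S=\partial S_0$, that is taut in at least one of $Z$ and $Z'$.*

*Proof.* Since $S_0\cdot V=0$, tubing $S_0$ along $V$ gives a surface in $X$ with the same boundary. Choose $S$ minimizing $\chi_-$ in the class of this surface in $H_2(X,\partial X)$. Cap off inessential boundary curves, join adjacent oppositely oriented boundary curves by annuli, compress fully, and discard null-homologous unions of components. None of these operations changes the class or increases $\chi_-$, so the resulting $S$ is taut in $X$. It contains no spheres because $X$ is irreducible.

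On each torus of $\partial X$, the curves of $\partial S$ are now essential and coherently oriented, so their homology class determines them up to isotopy. Thus $S$ misses the torus around $V$, and we may take $\partial S=\partial S_0$. Apply the filling theorem to the two fillings $Z$ and $Z'$. ∎

**Lemma 2.** *Let $K\cup J\subset S^3$ be a framed link, and let $S^3(J)$ be the result of surgery on $J$ alone.*

(a) *An isotopy of $K$ in $S^3(J)$ that ends outside the surgery solid torus is realized in $S^3$ by isotopies and slides of $K$ over $J$.*

(b) *If $K$ bounds a connected surface of genus $h$ in $S^3(J)$, then slides over $J$ change $K$ into a knot of genus at most $h$ in $S^3$.*

*Proof.* (a) A generic isotopy crosses the core of the surgery solid torus finitely many times. Each crossing band-sums $K$ with a meridian of that core, which is a framing curve of $J$. This is a handle slide.

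(b) Shrink the surface to a thin neighborhood of a graph, and move it off the surgery solid torus by general position. Apply (a) to its boundary. ∎

## 3. A compressing disk that misses a vertical arc

**Proposition.** *Let $F$ be a closed connected surface of positive genus, and let $\Delta\subset F$ be a disk. Let $V$ be a framed knot in the interior of $F\times I$, and suppose that $F\times\{0\}$ compresses in the manifold $N$ obtained by surgery on $V$. Then, after an isotopy of $V$ in $F\times I$, the cylinder $\Delta\times I$ misses both $V$ and some compressing disk for $F\times\{0\}$ in $N$.*

*Proof.* Write $F_t=F\times\{t\}$. Choose an essential simple closed curve $c\subset F$ such that $c\times\{0\}$ bounds a disk in $N$. We may assume that this disk meets the surgery solid torus in meridian disks. Deleting them shows that $[c]=k[V]$ in $H_1(F\times I)=H_1(F)$ for some integer $k$. The intersection form of $F$ is alternating, so
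$$[c]\cdot[V]=k\,[V]\cdot[V]=0. \tag{$*$}$$

**Step 1: close up and drill.** The surface $F$ double covers a nonorientable surface, so it has a free orientation-reversing involution $\tau$. Form $W$ from $F\times[-2,3]$ by identifying $(x,t)$ with $(\tau x,t)$ for $t=-2$ and for $t=3$. Then $W$ is a closed orientable 3-manifold covered by $F\times\mathbb R$. Hence $W$ is irreducible. The levels $F_t$ with $-2<t<3$ are incompressible and separating. In particular, $c$ is not null-homotopic in $W$.

Let $Z$ be the exterior in $W$ of the two curves
$$c_-=c\times\{-1\},\qquad c_+=c\times\{2\},$$
with boundary tori $T_-$ and $T_+$. Let $Z'$ be the result of surgery on $V\subset Z$. The annulus
$$S_0=(c\times[-1,2])\cap Z$$
joins $T_-$ to $T_+$, and $S_0\cdot V=0$ by $(*)$. It is homologically nontrivial because its boundary is nonzero in $H_1(\partial Z)$. By the choice of $c$, *the curve $S_0\cap T_-$ bounds a disk in $Z'$.*

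The exterior of $V$ in $Z$ is irreducible. Indeed, a sphere in this exterior bounds a ball $B\subset W$, which contains neither of the essential curves $c_\pm$. If $B$ contained $V$, surgery would only add a connected summand to $W$, and $c_-$ would remain essential. But $c_-$ bounds a disk after surgery. So $B$ lies in the exterior.

**Step 2: find an annulus missing $V$.** Let $S$ be the surface given by Lemma 1, and let $R$ be its component meeting $T_-$. It is not a disk, since $c$ is essential in $W$. Its boundary curve on $T_-$ is null-homotopic in $Z'$, so $R$ is not $\pi_1$-injective in $Z'$.

Therefore $S$ is taut in $Z$. There it is homologous to the annulus $S_0$, so $\chi_-(S)=0$ and $R$ is an annulus. Since $\partial S=\partial S_0$, this annulus joins $T_-$ to $T_+$.

Make $R$ transverse to $F_0\cup F_1$. All three surfaces are $\pi_1$-injective in $W$, so an intersection circle is inessential in $R$ exactly when it is inessential in $F_0\cup F_1$. Remove such circles by replacing disks in $R$ with push-offs of innermost disks in $F_0\cup F_1$. This keeps $R$ disjoint from $V$.

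The remaining circles are cores of $R$. As $R$ runs from $T_-$ to $T_+$, two consecutive circles lie on $F_0$ and $F_1$ respectively. They cobound an incompressible annulus $A\subset F\times I$ that misses $V$. By (W2), after an ambient isotopy of $F\times I$ we have $A=a\times I$.

**Step 3: find the arc.** Regard $A$ as an annulus in $N$. Among all compressing disks for $F_0$ in $N$ that are transverse to $A$, choose $D$ so that $D\cap A$ has the fewest components.

No circle of $D\cap A$ is inessential in $A$, since an innermost one could be removed by a disk replacement. If any circle remains, take one innermost in $D$. It is a core of $A$. The subdisk of $D$ that it bounds, together with the part of $A$ between it and $F_0$, can be pushed off $A$. The result is a compressing disk for $F_0$ disjoint from $A$, contrary to minimality.

Thus $D\cap A$ consists only of arcs, each with both endpoints on $a\times\{0\}$. Each cuts a disk off $A$. Outside these disks there is an arc $\alpha\subset A$ that joins the two boundary circles and misses $D$.

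Allowing its endpoints to move, $\alpha$ is isotopic in $a\times I$ to a vertical arc. So an ambient isotopy of $F\times I$ carries a thin neighborhood of $\alpha$ onto $\Delta\times I$. Carrying $V$ and $D$ along proves the Proposition. ∎

## 4. Proof of the Theorem

The linking matrix of $U\cup V$ presents $H_1(Y)=\mathbb Z^2$, so it is zero. Thus both framings and the linking number vanish.

The manifold $M=S^3(U)$ fibers over the circle. Its fiber is the closed genus $g$ surface $F=\Sigma\cup\Delta$, where $\Sigma$ is a fiber surface of $U$ and $\Delta$ is a meridian disk of the surgery solid torus $\Delta\times S^1$. We have $H_2(M)=\mathbb Z[F]$ and $F\cdot V=0$. If $g=0$ then $M=S^1\times S^2$, and otherwise $M$ is irreducible. Let $X$ be the exterior of $V$ in $M$.

**Case 1: $X$ is reducible.** We first show that $V$ lies in a ball in $M$. Take a sphere in $X$ that bounds no ball in $X$. If it separates $M$, it bounds a ball in the prime manifold $M$, and that ball must contain $V$. If it does not separate, then $M=S^1\times S^2$. Choose a simple loop in $X$ crossing the sphere once. The complement in $M$ of a regular neighborhood of the sphere and the loop is then a ball containing $V$.

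Isotope the ball off the surgery solid torus. By Lemma 2(a), slides of $V$ over $U$ make the link split, so that
$$Y=S^3(U)\,\#\,S^3(V).$$
Both summands have first homology $\mathbb Z$, so both are $S^1\times S^2$ by uniqueness of prime decomposition. By Property R, both knots are trivial. Hence $g=0$, and we have reached the $0$-framed unlink.

**Case 2: $X$ is irreducible.** Apply Lemma 1 with $Z=M$, $Z'=Y$ and $S_0=F$. It gives a nonempty closed surface $S\subset X$ whose components have positive genus. Such a surface cannot be incompressible in a manifold with free fundamental group, such as $Y$. So $S$ is taut in $M$. For the same reason $M\neq S^1\times S^2$, and hence $g>0$.

Choose a component $S_1$ of $S$ that represents a nonzero multiple of $[F]$. Loops in $S_1$ have zero algebraic intersection with $S_1$, and hence with $F$. So $S_1$ lifts to the infinite cyclic cover $F\times\mathbb R$. By (W1) and (W3), $S_1$ is isotopic to a fiber.

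We may therefore isotope $V$ off a fiber. It then lies in the interior of a product region $F\times I\subset M$ that meets the surgery solid torus in $\Delta\times I$.

The surface $F_0\cup F_1$ compresses in $Y$, again because $\pi_1(Y)$ is free. The complement of our product region is also a product, so a compressing disk must lie in the surgered copy of $F\times I$. Reversing $I$ if necessary, we may assume that it compresses $F_0$.

Apply the Proposition. After a further isotopy, $V$ lies in $\Sigma\times I$, and $F_0$ has a compressing disk $D$ in the surgered copy of $\Sigma\times I$. By Lemma 2(a), the whole isotopy of $V$ is realized by slides over $U$.

Since $D$ misses the surgery solid torus of $U$, it lies in $S^3(V)$. There it compresses the Seifert surface $\Sigma\times\{0\}$ of $U$. The curve $\partial D$ is essential in the closed surface $F$, so it is either nonseparating or has positive genus on both sides. Compressing along $D$ and discarding any closed component therefore gives a Seifert surface for $U$ in $S^3(V)$ of genus less than $g$. By Lemma 2(b), slides of $U$ over $V$ replace $U$ by a knot of genus less than $g$ in $S^3$.

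Case 1 forces $g=0$ and Case 2 forces $g>0$, so statements (1) and (2) both follow.

Finally, suppose that a fibered knot $U$ fails Property 2R, as witnessed by a link $U\cup V$. By (1), its genus is positive. By (2), this link is handle-slide equivalent to a link with a component of genus smaller than that of $U$. The new link still has surgery $Y$ and still cannot be slid to the unlink, so that component also fails Property 2R. Hence $U$ is not a counterexample of smallest genus. ∎
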